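\documentclass[pre,aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{Exact hub structure of load-based spanning trees in random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The load-based spanning tree (LST) of a network is its spanning tree of
maximum total edge-betweenness. Simulations by Kim and Jeong showed that the
LST of the Erd\H{o}s-R\'enyi network with $N$ vertices and connection
probability $p$ has hubs, and suggested that it is scale-free at
$p\sim N^{-1/2}$. We determine its hubs rigorously whenever
$Np(1-p)\ge N^{\alpha}$ for some fixed $\alpha>0$. Well below $N^{-1/2}$, the
degree distribution is a power law with exponent exactly $1$. At
$p\sim N^{-1/2}$ it is not a power law but has an explicit continuous spectrum
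of exponents, and the maximum degree drops sharply from $Np$ to a smaller power
of $N$ at $p_c\simeq0.896\,N^{-1/2}$. Hubs of polynomial size disappear for
$N^{-1/2}\ll p\ll1$. They return at fixed $p$, now on the vertices of lowest
degree, and merge into a star precisely when $(1-p)\ln N\to0$.
\end{abstract}

\maketitle

Networks are commonly classified by their \textit{degree distribution} $P(k)$.
Many real ones have a heavy tail, $P(k)\sim k^{-\gamma}$, whereas the degrees
of the Erd\H{o}s-R\'enyi (ER) random network stay close to their
mean~\cite{Albert,Bollobas}. The degree distribution does not tell which edges
carry the traffic, however, and the busiest part of a network may look quite
different from the whole.

When traffic follows shortest paths, the load on an edge $ij$ is its
\textit{edge-betweenness centrality} (edge-BC)~\cite{Freeman},
\begin{equation}
b_{ij}=\sum_{\{u,v\}}\frac{c(u,v;ij)}{c(u,v)} .
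\end{equation}
Here $c(u,v)$ counts the shortest paths between $u$ and $v$, and $c(u,v;ij)$
counts those containing $ij$. A \textit{load-based spanning tree} (LST) is a
spanning tree of maximum total edge-BC~\cite{KNJ}. Kim and Jeong~\cite{KJ}
simulated the LST of the ER network with $N$ vertices and connection
probability $p$. They fitted power laws whose exponent grows with $p$, and
found that the maximum degree $k_{\max}$ peaks at $p\sim N^{-1/2}$, where they
proposed that the tree is scale-free. They also saw $k_{\max}$ rise again at
large $p$, with no identifiable scaling, until the tree becomes star-like.
Approximations for the vertex betweenness of random networks have since been
derived~\cite{Kornbluth,Loomba}, as has the limit law of edge flows in the
complete graph with random lengths~\cite{Aldous}. To our knowledge there has
been no theory of this tree. The difficulty is that all edge-BCs agree to
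leading order, so that the tree is selected by their small and mutually
dependent fluctuations.

In this paper we compute these fluctuations and derive the degrees of the LST
from them. Let $G$ be the ER network, $a_{ij}$ its adjacency matrix, and
\[
q=1-p,\quad d=Np,\quad \lambda=Np^2,\quad L=\sqrt{2\ln d}.
\]
We assume throughout that $dq\ge N^{\alpha}$ for a fixed $\alpha>0$. The degree
of a vertex $v$ is $d_v$ in $G$ and $k_v$ in the LST. Our statements hold with
probability tending to $1$ as $N\to\infty$, for all vertices at once, and
however ties between weights are broken. The first concerns sparse networks.

\medskip\noindent
(I) \textit{Let $r_v$ be the rank of $v$ in order of decreasing $d_v$. There is
a constant $C$ such that, for $\lambda\le(\ln N)^{-C}$,}
\begin{equation}
k_v=[1+o(1)]\,d\,e^{-pr_v}+O(\ln^CN).
\label{eq:rank}
\end{equation}
\textit{Moreover, $k_{\max}=[1+o(1)]d$ whenever $\lambda\to0$.}
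\medskip

Thus the fraction of vertices with $k_v\ge k$ is $[\ln(d/k)+o(1)]/d$ for
$\ln^CN\ll k\le d$. This is the integrated form of $P(k)=1/(dk)$, with
$\gamma=1$ and cutoff $d$.

At higher densities the tree is governed by one parameter $s$. Let
$f(n)=1/(1+n)$, let $\Pi_\lambda$ be a Poisson variable of mean $\lambda$, and
let $m(\lambda)=\E f(\Pi_\lambda)=(1-e^{-\lambda})/\lambda$. Define
\begin{gather}
g=2\Var f(\Pi_\lambda)+2\lambda\,m'(\lambda)^2,\nonumber\\
\theta=-p+\sum_{r\ge2}e^{-d^r/N},\qquad
s^2=\frac{\theta^2q}{\lambda^2g+4pq^2},
\label{eq:s}
\end{gather}
with $s\ge0$, and put $M=\sqrt{1+s^2}$. We have $g\simeq\lambda$ for small
$\lambda$ and $g\simeq4/\lambda^3$ for large $\lambda$. We standardize the
original degrees as $Z_v=\pm(d_v-d)/\sqrt{dq}$, taking the plus sign if
$\theta\ge0$ and the minus sign otherwise, and write $z_v=Z_v/L$ and
$x_+=\max(x,0)$.

\medskip\noindent
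(II) \textit{If $\lambda$ and $q$ are bounded away from $0$, then}
\begin{equation}
k_v=d^{F(z_v)+o(1)},\quad F(z)=\big[1-(M-sz)_+^2\big]_+ .
\label{eq:F}
\end{equation}
\textit{Moreover, for fixed $\epsilon>0$, every vertex with
$sz_v\ge M+\epsilon$ has $k_v=[1+o(1)]d$.}
\medskip

Let $\beta=\lim\ln N/\ln d$. By Eq.~(\ref{eq:count}) below, the largest $z_v$
tends to $\sqrt\beta$, and a fraction $d^{-z^2+o(1)}$ of the vertices have
$z_v\ge z$ when $0\le z<\sqrt\beta$. Hence $k_{\max}=N^{\kappa+o(1)}$ with
$\kappa=F(\sqrt\beta)/\beta$. There are three regimes.

For fixed $\lambda$ we have $\beta=2$ and $\theta\to e^{-\lambda}$, so the hubs
are vertices of large original degree. In the limit,
$s^{-2}=\lambda^2e^{2\lambda}g$, that is,
\begin{equation}
\frac1{2s^2}=\lambda e^{\lambda}\sum_{n\ge1}\frac{\lambda^n}{n\,n!}
-(e^\lambda-1)^2+\frac{(e^\lambda-1-\lambda)^2}{\lambda}.
\label{eq:slambda}
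\end{equation}
This increases from $0$ to $\infty$, because
$2e^{2\lambda}\Var f=\sum_{n,n'}\lambda^{n+n'}[f(n)-f(n')]^2/(n!\,n'!)$ and
$-e^\lambda m'=\sum_n\lambda^n/(n+2)!$ have nonnegative coefficients. So $s=1$
at a unique $\lambda_c$. The series gives $s^{-2}\simeq0.986$ at
$\lambda=0.80$ and $1.032$ at $\lambda=0.81$, whence $\lambda_c\simeq0.803$.
Since $\sqrt2s>M$ exactly when $s>1$,
\begin{equation}
k_{\max}=
\begin{cases}
[1+o(1)]\sqrt{\lambda N},&\lambda<\lambda_c,\\[2pt]
N^{[1-(M-\sqrt2s)^2]/2+o(1)},&\lambda\ge\lambda_c .
\end{cases}
\label{eq:peak}
\end{equation}
The peak of $k_{\max}/\sqrt N$ therefore becomes a discontinuous drop to zero
at $p_c\simeq0.896N^{-1/2}$.

For $N^{-1/2}\ll p\ll1$, Eq.~(\ref{eq:s}) gives $s\to0$, so that
$k_{\max}=N^{o(1)}$. For fixed $p<1$ we have $\beta=1$, $\theta\to-p$ and
$s^2\to p/(4q)$. The hubs are now vertices of \textit{small} original degree,
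and the second rise of $k_{\max}$ follows the law
\begin{equation}
\kappa=\frac{2\sqrt p}{\sqrt p+\sqrt{4-3p}} .
\label{eq:dense}
\end{equation}

Neither at fixed $\lambda$ nor at fixed $p$ is the tree scale-free. For
$0<x<F(\sqrt\beta)$, the fraction of vertices with $k_v\ge d^x$ is
$d^{-z(x)^2+o(1)}$, where $z(x)=(M-\sqrt{1-x})/s$. The local exponent at
$k=d^x$ is
\begin{equation}
\gamma(x)=1+[z(x)^2]'=1+\frac1{s^2}\Big(\frac{M}{\sqrt{1-x}}-1\Big),
\label{eq:gamma}
\end{equation}
which is strictly increasing in $x$. It equals $2$ at $x=s^2/M^2$, and it grows
with $\lambda$, as do the fitted exponents of Ref.~\cite{KJ}. Our last result
locates the onset of the star.

\medskip\noindent
(III) \textit{Let $q\to0$ and $q\ln N\to\Lambda$. Then $k_{\max}/N\to1$ if
$\Lambda=0$, and $k_{\max}/N\to0$ if $\Lambda=\infty$. Otherwise $k_{\max}/N$
converges in distribution to}
\begin{equation}
\Pb\Big(\chi_1+\omega_1=\max_n(\chi_n+\omega_n)\,\Big|\,\chi\Big),
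\label{eq:star}
\end{equation}
\textit{where $\chi_1>\chi_2>\cdots$ form a Poisson process of intensity
$e^{-x}dx$, and the $\omega_n$ are independent centered Gaussians of variance
$8\Lambda$.}
\medskip

The proofs use a few standard tools. We call a probability
\textit{overwhelming} if it differs from $1$ by less than every power of $1/N$.
We write $X=\tO(Y)$ if $|X|\le Y\ln^CN$ with overwhelming probability, for some
constant $C$. Such bounds hold simultaneously for polynomially many choices of
vertices. By Markov's inequality they survive, with overwhelming probability,
conditioning on part of the graph. They can also be used inside expectations of
variables bounded by a power of $N$.

By Bernstein's inequality, a sum of independent centered terms, or of
martingale differences, of size $\tO(R)$ and total conditional variance at most
$V$ is $\tO(\sqrt V+R)$. The same is true for a sum of centered functions of
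independent variables if each variable enters at most $k=\tO(1)$ terms. Indeed,
Finner's inequality $\E\prod_nh_n\le\prod_n(\E h_n^k)^{1/k}$ for such functions
$h_n\ge0$ merely divides Bernstein's exponent by $k$~\cite{Finner}. For
example, let $\mathcal N(y)$ be the number of vertices with $Z_v\ge y$ and
$\bar\Phi$ the standard normal tail. Cram\'er's approximation of the binomial
tail and the case $k=2$ give, for $|y|\le\ln N$,
\begin{align}
\E\mathcal N(y)&=N\bar\Phi(y)\big[1+\tO(1/\sqrt{dq})\big],\nonumber\\
\mathcal N(y)&=\E\mathcal N(y)+\tO\big(1+\sqrt{\E\mathcal N(y)}\big).
\label{eq:count}
\end{align}

About the tree we need two facts, each proved by exchanging one edge.
(T1)~An LST contains one of the heaviest edges at every vertex. (T2)~If it
contains $vi$ and $vi'$, then no path from $i$ to $i'$ in $G$ consists of edges
strictly heavier than the lighter of these two.

We begin with the correlation between the weight of an edge and the degrees of
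its ends. For $i\ne j$, let $A$ and $B$ be the sets of neighbors of $i$ and of
$j$ outside $\{i,j\}$, and let $n_A(v)$ be the number of neighbors of $v$ in
$A$. With $\bar f(n)=\E f(\Bin(n,p))=(1-q^{n+1})/[(n+1)p]$, define
\begin{align*}
\Gamma_{ij}={}&\sum_{v\ne i,j}(a_{iv}-p)(a_{jv}-p),\\
Y_{ij}={}&\sum_{v\in B\setminus A}\big[f(n_A(v))-\bar f(|A|)\big]\\
&+\sum_{u\in A\setminus B}\big[f(n_B(u))-\bar f(|B|)\big].
\end{align*}
These record the triangles and the four-cycles through $ij$. Put
$y_i=d_i/d=1+x_i$, so that $x_i=\tO(d^{-1/2})$. We claim that every edge
satisfies
\begin{gather}
p\,b_{ij}=2+\theta+\theta(x_i+x_j)+\Xi_{ij}+\tO(1/d),\nonumber\\
\Xi_{ij}=pY_{ij}-2\Gamma_{ij}/d .
\label{eq:exp}
\end{gather}
Given $A$ and $B$, each of the two sums in $Y_{ij}$ has independent centered
terms. Hence $Y_{ij}=\tO(\sqrt{dg}+\min(1,\lambda^{-3/2}))$ and
\begin{equation}
\Xi_{ij}=\tO(\sigma+1/d),\qquad \sigma^2=p^2dg+4q^2/N .
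\label{eq:sigma}
\end{equation}
The parameter $s=|\theta|\sqrt{q/d}/\sigma$ is thus the ratio of the degree
term to the cycle noise.

To prove Eq.~(\ref{eq:exp}), note that for $v\in B\setminus A$ the pair
$\{i,v\}$ contributes $f(n_A(v))$ to $b_{ij}$. With $n_{ij}=|A\cap B|$, the
paths of length at most two therefore contribute to $pb_{ij}$ exactly
\begin{equation}
p+pY_{ij}+\Big[\frac{d_j-1-n_{ij}}{d_i}(1-q^{d_i})+(i\leftrightarrow j)\Big].
\label{eq:two}
\end{equation}
If $\lambda>\ln^2N$, the diameter is two with overwhelming probability, and
$q^{d_i}$ and $\theta+p$ are negligible. Substituting
$n_{ij}=\Gamma_{ij}+\lambda(1+x_i+x_j)+O(1)$ and expanding in $x_i,x_j$ gives
Eq.~(\ref{eq:exp}).

Suppose now that $\lambda\le\ln^2N$. Then $p=\tO(1/d)$, $\sqrt N=\tO(N/d)$,
$\Gamma_{ij}=\tO(1)$, and any two vertices have $\tO(1)$ common neighbors. Put
$\mu_r=d^r/N$ and let $\ell$ be the largest $r$ with $\mu_r\le\ln^2N$. It is
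bounded and at least $2$. Expose successively the layers $V_k$ of vertices at
distance $k$ from a source $o$, and write $c(u)=c(o,u)$. We have
$|V_k|\le(2d)^k$. For $k<\ell$, it follows that $N[1-\tO(1/d)]$ vertices lie
beyond $V_k$, and that each vertex of $V_k\cup V_{k+1}$ has $\tO(1)$ neighbors
in $V_k$. Consequently $c(u)=\tO(1)$ up to layer $\ell$.

Mark a vertex $j\in V_l$ with $c(j)=1$, allowing $j=o$, and let $\tau(u)$ count
the shortest paths from $o$ to $u$ through $j$. Let $S_k$ be the sum of $\tau$
over $V_k$, and $Q_k$ the part of this sum with $c(u)>1$. For $l<k\le\ell$,
\begin{align}
S_k&=y_j\,d^{k-l}\,[1+\tO(1/d)],\nonumber\\
Q_k&=S_k\,\tO(1/d+\mu_k).
\label{eq:SQ}
\end{align}
Indeed, $S_{l+1}=d_j-\tO(1)$. At each later step $S_{k+1}$ has conditional mean
$dS_k[1-\tO(1/d)]$ and fluctuates by $\tO(\sqrt{dS_k})$, with $S_k\ge d/2$. A
vertex with $c>1$ has either a parent with $c>1$ or at least two parents. So
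$Q_{k+1}\le2dQ_k+\tO(1+dS_k\mu_{k+1})$, starting from $Q_l=0$, which proves the
second line.

Write $T_k$ for $S_k$ when $j=o$. Equation~(\ref{eq:SQ}) gives
$p|V_{\ell-1}|=\mu_\ell y_o[1+\tO(1/d)]$. Since $|V_\ell|$ is conditionally
binomial, $p|V_\ell|$ is at least of order
$\min(\mu_{\ell+1},d)\ge\ln^2N$, and $V_{\ell+1}$ contains all remaining
vertices. Thus
\begin{equation}
|V_r|=N\psi_r(y_o)+\tO(N/d),
\label{eq:layers}
\end{equation}
where $\psi_{\ell+1}(y)=1-\psi_\ell(y)=e^{-\mu_\ell y}$ and the other $\psi_r$
vanish.

Next we show that, for $1\le l<k\le\ell$, the flow through $j$ into the
following layer is
\begin{equation}
\sum_{t\in V_{k+1}}\frac{\tau(t)}{c(t)}
=\frac{S_k}{T_k}\big[|V_{k+1}|+\tO(N/d)\big].
\label{eq:flow}
\end{equation}
Condition on the exploration up to $V_k$. The unexplored vertices $t$ give
independent terms, taken as zero if $t\notin V_{k+1}$. Put
$\nu=\max(1,\mu_{k+1})$ and $C_t=\sum_{u\in V_k}a_{ut}c(u)$. Since
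$|V_k|\ge T_k/\tO(1)$, we have $f(C_t)=\tO(1/\nu)$. Jensen's inequality gives
$\E f(C_t)\ge1/(3\nu)$. The mean of one term is
\[
p\sum_{u\in V_k}\tau(u)\,\E\frac1{C_t+(1-a_{ut})c(u)} .
\]
Replacing each expectation by $\E f(C_t)$ changes this by
$\tO(p(Q_k+pS_k)/\nu^2)$. By Eq.~(\ref{eq:SQ}), the mean is therefore
$pS_k\E f(C_t)[1+\tO(1/d)]$. The same calculation for $j=o$ gives
$\Pb(t\in V_{k+1})=pT_k\E f(C_t)[1+\tO(1/d)]$, so Eq.~(\ref{eq:flow}) holds in
the mean. As $l\ge1$, we have $pS_k=\tO(1)$ and each term is $\tO(1/\nu)$. The
sum then fluctuates by $\tO(\sqrt{dS_k}/\nu)=\tO(S_k/\nu)$, and $|V_{k+1}|$ by
$\tO(\sqrt N)$. Both are within the stated error.

Say that a shortest path through the edge $ij$ has type $(r_1,r_2)$ if it has
$r_1$ edges on the side of $i$ and $r_2$ on the side of $j$. Its length is
$r=r_1+r_2+1\le\ell+1$. If $r_2\ge2$, take its end on the side of $i$ as the
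source $o$. By Eqs.~(\ref{eq:SQ})--(\ref{eq:flow}), a source with $c(o,j)=1$
contributes
\begin{equation}
\frac{N}{d^{r_1+1}}\Big[\psi_r(y_o)\frac{y_j}{y_o}+\tO(1/d)\Big]
\label{eq:source}
\end{equation}
to $b_{ij}$. For $r_1=0$ the only source is $i$, and the contribution to
$pb_{ij}$ is $\psi_r(y_i)y_j/y_i+\tO(1/d)$.

For $r_1\ge1$ we count the sources by applying Eq.~(\ref{eq:SQ}) to the
exploration from $j$ with $i$ marked. This is allowed up to layer
$r_1+2\le\ell$. The sources with $c(o,j)=1$ number
$S_{r_1+1}-Q_{r_1+1}=y_id^{r_1}[1+\tO(1/d)]$, and their degrees sum to
$S_{r_1+2}[1+\tO(1/d)]$. Their average $x_o$ is therefore $\tO(1/d)$. A Taylor
expansion of Eq.~(\ref{eq:source}) shows that together they contribute
$\psi_r(1)y_iy_j+\tO(1/d)$ to $pb_{ij}$. The other sources number
$\tO(d^{r_1-1})$. Each starts $\tO(d^{r_2})$ paths of this type, of weight
$\tO(1/\mu_r)$, which adds only $\tO(1/d)$. Types with $r_1\ge2$ follow by
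symmetry.

Only type $(1,1)$ remains. Its ends are $u\in A'=A\setminus B$ and
$v\in B'=B\setminus A$. Condition on $A$ and $B$, put $\nu=\max(1,\mu_3)$, and
let $X_u$ be the set of neighbors of $u$ outside $D=A\cup B\cup\{i,j\}$. We can
afford errors $\tO(d/\nu)$ in $b_{ij}$, because $pd/\nu\le1/d$. First replace
the contribution of $\{u,v\}$ by
$\mathbf 1[X_u\cap X_v=\emptyset]f(e_{uv})$, where $e_{uv}$ counts the edges
between $X_u$ and $X_v$. Both quantities are $\tO(1/\nu)$. The indicator
misjudges whether the distance is three for only $\tO(d)$ pairs, since each
vertex of $A\cup B$ has $\tO(1)$ neighbors there. Each path of length three
omitted from the count $1+e_{uv}$ begins or ends with one of the $\tO(\nu)$
edges inside $A\cup B$, and each such edge extends in $\tO(d)$ ways. An omitted
path changes a term by $\tO(\nu^{-2})$, so the total error is $\tO(d/\nu)$.

Given the sets $X_u$, each edge outside $D$ enters $\tO(1)$ terms. With the
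same error we can therefore replace each term by its conditional mean,
$h(X_u,X_v)=\mathbf 1[X_u\cap X_v=\emptyset]\bar f(|X_u||X_v|)$. The average of
$h$ over one argument, when the other has size $n$, is
\[
h_1(n)=q^n\,\E\bar f\big(n\Bin(N-|D|-n,p)\big).
\]
Taylor expansion about $n=d$ gives
$\bar h:=\E h=e^{-\lambda}m(\mu_3)+\tO(1/(d\nu))$ and
$h_1(|X_u|)=\bar h+\tO(1/(\nu\sqrt d))$. Each row sum $\sum_vh(X_u,X_v)$ is
thus $|B'|\bar h+\tO(\sqrt d/\nu)$. Given the $X_v$, the row sums are
independent, so their total is $|A'|\sum_vh_1(|X_v|)+\tO(d/\nu)$. By the
independence of the $X_v$, this is $|A'||B'|\bar h+\tO(d/\nu)$. The
contribution to $pb_{ij}$ is $y_iy_je^{-\lambda}(1-e^{-\mu_3})+\tO(1/d)$, which
again equals $\psi_3(1)y_iy_j+\tO(1/d)$.

There are $r-2$ types of length $r$ with $r_1,r_2\ge1$. Up to $\tO(1/d)$, we
have $\sum_{r\ge3}(r-2)\psi_r(1)=\theta$ and $\sum_{r\ge3}\psi_r(y_i)=q^{d_i}$.
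Adding Eq.~(\ref{eq:two}), we obtain
\[
pb_{ij}=\frac{y_i}{y_j}+\frac{y_j}{y_i}+\theta y_iy_j+pY_{ij}+\tO(1/d),
\]
and expanding in $x_i,x_j$ completes the proof of Eq.~(\ref{eq:exp}).

In sparse networks the noise is weak, and each vertex attaches to a neighbor of
nearly maximal degree. This leads to (I). Let $\lambda\to0$ and
$\delta=(\ln N)^{-3}$. Let $J_v(y)$ be the number of neighbors of $v$ that have
no neighbor $u\ne v$ with $Z_u\ge y$. Then
\begin{align}
J_v(y)&\ge[1-o(1)]\,d\,q^{\mathcal N(y-\delta)}-\tO(1),\nonumber\\
J_v(y)&\le[1+o(1)]\,d\,q^{\mathcal N(y+\delta)}+\tO(1).
\label{eq:J}
\end{align}
To see this, delete $v$ and its neighbors. Each remaining degree drops by
$\tO(1)$, so each $Z_u$ drops by less than $\delta$. For any set $P$ determined
by the remaining graph, the number of neighbors of $v$ with no edge to $P$ is
$\Bin(d_v,q^{|P|})$. Take for $P$ the vertices whose reduced $Z_u$ is at least
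$y-\delta$, or at least $y$. The deleted vertices change $q^{|P|}$ by a factor
$e^{O(\lambda)}$. The edges among the neighbors of $v$ remove a fraction
$O(\lambda)$ of the count, plus $\tO(1)$. This proves Eq.~(\ref{eq:J}).

If $\lambda\le(\ln N)^{-C}$ with $C$ large, then $\theta\ge1-o(1)$. By
Eqs.~(\ref{eq:exp}) and (\ref{eq:sigma}), the weights are $Z_i+Z_j+O(\delta)$
after an increasing affine map. The number of neighbors $i$ for which $vi$ is a
heaviest edge at $i$, with or without ties, lies between
$J_v(Z_v-O(\delta))$ and $J_v(Z_v+O(\delta))$. Put $t(y)=d\bar\Phi(y)$. If
$t(Z_v)\le2\ln N$, Eq.~(\ref{eq:count}) shows that $pr_v$ and
$p\mathcal N(Z_v\pm O(\delta))$ all equal $t(Z_v)+o(1)$. Otherwise they all
exceed $\ln N$. In both cases the number is $[1+o(1)]de^{-pr_v}+\tO(1)$, and
(T1) gives the lower bound in Eq.~(\ref{eq:rank}).

For the upper bound, define $y_0<y_1$ by $t(y_0)=\ln^{10}N$ and
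$t(y_1)=1/\ln N$. If $Z_v\ge y_1$, the bound $k_v\le d_v$ suffices, so let
$Z_v<y_1$. We use the standard sprinkling device: write $G$ as the union of
independent ER networks $G_1$ and $G_2$, the second with connection probability
$p/\ln^6N$. Let $\mathcal C$ be the set of vertices whose standardized degree
in $G_1$ is at least $y_0$. Its members have $Z\ge y_0-1/\ln N$, and
$|\mathcal C|\simeq p^{-1}\ln^{10}N$. Hence $G_2$ connects $\mathcal C$ and
gives every vertex a neighbor in it.

Put $y_2=2y_0-y_1-5/\ln N$. Since $y_1-y_0=O(\ln\ln N/\sqrt{\ln N})$, we have
$t(y_2)=\tO(1)$. The edges at $v$ are independent of $G-v$, so $v$ has only
$\tO(1)$ neighbors with $Z_i\ge y_2$. Take any other neighbor $i$ for which
$vi$ is not a heaviest edge at $i$. A heaviest edge at $i$ leads to a vertex
with $Z\ge y_0-2/\ln N$, and that vertex has a neighbor in $\mathcal C$. These
two edges, and all edges inside $\mathcal C$, are strictly heavier than $vi$.
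By (T2), the LST contains at most one such edge $vi$. This proves
Eq.~(\ref{eq:rank}).

In the remaining range $(\ln N)^{-C}\le\lambda\to0$, Bernstein's inequality
gives $\max|\Xi_{ij}|=O(\sigma L)$, while $s\to\infty$. The rescaled weights
are then $z_i+z_j+o(1)$. The vertex $v$ of largest degree has $z_v\to\sqrt2$,
so $k_v\ge J_v(1.2L)=[1-o(1)]d$. This completes the proof of (I).

As $p$ increases, the noise competes with the degrees, and we need its joint
law on adjacent edges far into the tails. Assume that $\lambda$ is bounded away
from $0$ and $1/q=\tO(1)$. Then $1/(\sigma d)=\tO(N^{-1/6})$. With
$\zeta_{ij}=\Xi_{ij}/\sigma$, the rescaled weights are
\begin{equation}
w_{ij}=s(Z_i+Z_j)+\zeta_{ij}+o(1).
\label{eq:w}
\end{equation}
Let $\eta=e^{-\sqrt{\ln N}}$, so that $1/\eta=d^{o(1)}$ exceeds every power of
$\ln N$. Fix a set $U$ of $O(\eta N)$ vertices, with complement $W$. For
$i\in U$, the \textit{row} $X_i$ now denotes the set of neighbors of $i$ in
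$W$. The induced graph $G[W]$, the rows, and the edges inside $U$ are
independent. The following statement reduces the weights inside $U$ to
functions of these independent pieces.

\medskip\noindent
(IV) \textit{For $i\ne j$ in $U$ there are functions $\hat Z_j$ of $X_j$ and
$\hat\zeta_{ij}$ of $(G[W],X_i,X_j)$ for which the following holds with
overwhelming probability. They differ from $Z_j$ and $\zeta_{ij}$ by $o(1)$.
For fixed $K$ and distinct $i_1,\dots,i_K,j\in U$, conditionally on $G[W]$ and
$X_{i_1},\dots,X_{i_K}$, the vector
$\bm\zeta=(\hat Z_j,\hat\zeta_{i_1j},\dots,\hat\zeta_{i_Kj})$ is asymptotically
standard normal, and}
\begin{equation}
\Pb(\bm\zeta/L\in\Omega)=d^{-I(\Omega)+o(1)},\quad
I(\Omega)=\min_{\bm y\in\Omega}|\bm y|^2,
\label{eq:ldp}
\end{equation}
\textit{for each fixed closed convex set $\Omega$ with nonempty interior.}
\medskip

To prove this, number the vertices of $W$ and set
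\begin{align*}
\hat Z_j&=\pm\frac1{\sqrt{dq}}\sum_{v\in W}(a_{jv}-p),\\
\hat\zeta_{ij}&=\frac1\sigma\sum_{v\in W}(a_{jv}-p)
\Big[pH_v-\frac2d(a_{iv}-p)\Big].
\end{align*}
Here $H_v$ will vanish on $X_i$, and will depend on $X_j$ only through the
vertices preceding $v$. Omitting $U$ from the sums that define $Z_j$ and
$\Gamma_{ij}/(\sigma d)$ costs only $\tO(\sqrt\eta)$. If $p>N^{-1/4}$, then
$pY_{ij}=o(\sigma)$ and $\sigma^2\simeq4q^2/N$, and we take $H_v=0$. Otherwise
we construct $H_v$ with two properties. The first is
\begin{equation}
Y_{ij}=\sum_{v\in X_j}H_v+o(\sqrt{dg}).
\label{eq:H}
\end{equation}
For the second, condition on the rows and reveal in order the edges joining the
vertices $v\notin X_i$ to $X_i$. Then the $H_v$ are to be martingale
differences of size $\tO(\sqrt g)$, whose conditional variances average to
$[1+o(1)]g$. If $H'_v$ belongs to another vertex $i'$, and the edges to
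$X_i\cup X_{i'}$ are revealed together, the conditional covariance of $H_v$ and
$H'_v$ is to be $o(g)$ for $v\notin X_i\cup X_{i'}$. Passing to a subsequence,
we may assume that either $\lambda$ exceeds every power of $\ln N$ or
$\lambda=\tO(1)$.

In the first case take $H_v=-2\lambda^{-2}\sum_{u\in X_i}(a_{uv}-p)$. Its
variance is $[4+o(1)]/\lambda^3$ and the covariance is $O(p/\lambda^3)$, as
required. In $Y_{ij}$ use
$f(n)=f(\lambda)-(n-\lambda)/\lambda^2+\tO(\lambda^{-2})$. The centered
remainders sum to $\tO(\sqrt d/\lambda^2)$. The linear parts are sums of
$-(a_{uv}-p)/\lambda^2$ over $A\times(B\setminus A)$ and over
$(A\setminus B)\times B$. Each of these sets differs from
$X_i\times(X_j\setminus X_i)$ in $\tO((\eta+p)d^2)$ pairs, which causes an
error $\tO(\sqrt{(\eta+p)dg})$. This gives Eq.~(\ref{eq:H}).

In the second case $1/g=\tO(1)$. Put $\Delta f(n)=f(n+1)-f(n)$ and
$\varphi_t(n)=\E\,\Delta f(n+\Pi_{\lambda(1-t)})$. The martingale
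representation of $f(\Pi_\lambda)$ along a Poisson process gives
\begin{align}
\E\varphi_t(\Pi_{\lambda t})&=m'(\lambda),\nonumber\\
\lambda\int_0^1\E\varphi_t(\Pi_{\lambda t})^2\,dt&=\Var f(\Pi_\lambda).
\label{eq:clark}
\end{align}
Let $n_u^v$ count the neighbors of $u$ in $\hat B=X_j\setminus X_i$ that
precede $v$. With $t=v/|W|$, take
\[
H_v=f(n_{X_i}(v))-\bar f(|X_i|)+\sum_{u\in X_i}(a_{uv}-p)\varphi_t(n_u^v).
\]
Revealing the edges from $u$ to $\hat B$ one at a time yields the identity
\[
f(n_{\hat B}(u))-\bar f(|\hat B|)
=\sum_{v\in\hat B}(a_{uv}-p)\,\tilde\varphi_v(n_u^v).
\]
Here $\tilde\varphi_v$ is $\varphi_t$ with the Poisson variable replaced by
$\Bin(n,p)$, where $n$ counts the elements of $\hat B$ after $v$. These two
laws are within $\tO(\eta)$ in total variation. Now compare the two sums in
$Y_{ij}$ with the two parts of $\sum_{v\in\hat B}H_v$. Given $A$ and $B$, each
difference is a sum, over $v$ or over $u$, of independent centered terms of
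size $\tO(1)$ and total variance $\tO(\eta d)$. This gives Eq.~(\ref{eq:H}).

The conditional variance of $H_v$ is, up to $\tO(\eta)$,
\[
\Var f(\Pi_\lambda)+2m'(\lambda)\,p\sum_u\varphi_t(n_u^v)
+p\sum_u\varphi_t(n_u^v)^2 .
\]
Given the rows, the $n_u^v$ are independent for different $u$, with laws within
$\tO(\eta)$ of that of $\Pi_{\lambda t}$. Both sums therefore concentrate, and
by Eq.~(\ref{eq:clark}) the average over $v$ is $g+\tO(\eta)$. Finally, $H_v$
and $H'_v$ share only $\tO(1)$ of the edge variables at $v$. These all vanish
with probability $1-\tO(p)$, so the covariance is $\tO(p)$.

In both cases, Bernstein's inequality for martingales now gives
\begin{align*}
\sum_vH_v&=\tO(\sqrt{Ng}),&\sum_vH_v^2&=[1+o(1)]Ng,
\end{align*}
together with $\sum_vH_vH'_v=o(Ng)$ and
$\sum_v(a_{i'v}-p)H_v=\tO(\sqrt{dg})$, the last also for $i'=i$. The first
bound lets us replace $a_{jv}$ by $a_{jv}-p$ in Eq.~(\ref{eq:H}), so
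$\hat\zeta_{ij}=\zeta_{ij}+o(1)$. For every $p$ we also have
$\sum_v(a_{iv}-p)=\tO(\sqrt d)$, $\sum_v(a_{iv}-p)^2=[1+o(1)]dq$, and
$\sum_v(a_{iv}-p)(a_{i'v}-p)=\tO(\sqrt\lambda)$.

Under the conditioning in (IV), these estimates say that
$\bm\zeta=\sum_v(a_{jv}-p)\bm J_v$ is a martingale with predictable
coefficients $\bm J_v=\tO(N^{-1/6})$, and that $pq\sum_v\bm J_v\bm J_v^T$ is
the identity matrix up to $o(1)$. Stop it before $|\bm J_v|$ exceeds $N^{-1/7}$
or the trace of this sum exceeds $K+2$. With overwhelming probability this
changes nothing. For $|\bm t|=O(L)$, let $\Psi$ be the sum of the conditional
cumulant generating functions of the increments at $\bm t$. Then
$\E e^{\bm t\cdot\bm\zeta-\Psi}=1$ and $0\le\Psi\le O(\ln N)$, and with
overwhelming probability $\Psi=[1+o(1)]|\bm t|^2/2$. The first two facts, used
at $2\bm t$, give $\E e^{2\bm t\cdot\bm\zeta}\le N^{O(1)}$. The exceptional
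event is thus negligible by the Cauchy-Schwarz inequality, and
\[
\ln\E e^{\bm t\cdot\bm\zeta}=[1+o(1)]\,|\bm t|^2/2+o(1).
\]
Bounded $\bm t$ gives the normal limit. For $|\bm t|$ of order $L$, the
G\"artner-Ellis theorem~\cite{DZ} gives a large deviation principle for
$\bm\zeta/L$ with speed $\ln d$ and rate $|\bm y|^2$, hence
Eq.~(\ref{eq:ldp}). This proves (IV).

We can now derive (II) from three counts. In its range $s$ and all $z_v$ are
bounded, and we may assume that $s$ and $\ln N/\ln d$ converge. Put
$\xi_{ij}=\zeta_{ij}/L$, so that $w_{ij}/L=s(z_i+z_j)+\xi_{ij}+o(1)$. Shifting
a threshold by $o(1)$ does not affect Eq.~(\ref{eq:ldp}), so we may compute
with the variables of (IV). Thresholds that depend on $z_v$ are handled by
monotonicity and a finite grid.

First, for a half-plane or quadrant $\Omega$ and every vertex $v$,
\begin{equation}
\#\{i:a_{vi}=1,\ (z_i,\xi_{vi})\in\Omega\}\le d^{[1-I(\Omega)]_++o(1)},
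\label{eq:c1}
\end{equation}
with equality if $I(\Omega)<1$. Split the other vertices into $d^{o(1)}$ blocks
of size about $\eta N$, and let $U$ consist of $v$ and one block. Given $G[W]$
and $X_v$, the vertices of the block are counted independently, each with
probability $pd^{-I(\Omega)+o(1)}$. Bernstein's inequality gives the claim.

Second, fix $\epsilon>0$ and call a neighbor $i$ of $v$ \textit{diverted} if it
has a neighbor $j\ne v$ with $sz_j+\xi_{ij}\ge M+\epsilon$. Then
\begin{equation}
\#\{i\text{ diverted}:\xi_{vi}\ge y\}\le d^{[1-y_+^2-\epsilon/M]_++o(1)} .
\label{eq:c2}
\end{equation}
By splitting the blocks according to one binary digit of the vertex labels, we
cover all pairs $(i,j)$ with $d^{o(1)}$ products $U_1\times U_2$ of disjoint
sets of size $O(\eta N)$. Take $U=U_1\cup U_2\cup\{v\}$, and condition on
$G[W]$ and the rows of $U_2\cup\{v\}$. The events that $i\in U_1$ is counted
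because of some $j\in U_2$ are independent. By Eq.~(\ref{eq:ldp}) with $K=2$,
each has probability at most
\[
p\,d^{-y_+^2+o(1)}\sum_jp\,d^{-(M+\epsilon-sz_j)_+^2}.
\]
The minimum of $z_+^2+(M+\epsilon-sz)_+^2$ is $(1+\epsilon/M)^2$. By
Eq.~(\ref{eq:count}), the sum over $j$ is thus at most $d^{-\epsilon/M}$, and
Eq.~(\ref{eq:c2}) follows.

Third, fix a small $\delta>0$ and put $(z_*,\xi_*)=(1-\delta)(s,1)/M$. Let the
\textit{core} be the graph on the vertices with $z_u\ge z_*$ formed by the
edges of $G$ with $\xi\ge\xi_*$. By Eq.~(\ref{eq:c1}), every vertex $i$ has an
edge $ij$ with $j$ in the core and $\xi_{ij}\ge\xi_*$, which we call its
\textit{link}. We claim that the core has only $d^{o(1)}$ components.

Put $\rho=d^{-z_*^2}$ and $\pi=pd^{-\xi_*^2}$, so that $N\pi\rho\ge d^\delta$.
Given a vertex $u$, let $U$ consist of $u$ and $\lceil3/\delta\rceil+1$ blocks.
Explore from $u$ along edges with $\xi\ge\xi_*$ to vertices with $z\ge z_*$,
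using a new block at each step and retaining at most $1/\pi$ of the vertices
reached. Suppose that $n$ vertices were retained. Let $R$ be the number of
admissible edges from them to a given vertex of the next block. Conditionally
on $G[W]$ and the past, Eq.~(\ref{eq:ldp}) gives
\[
\E R=n\pi\rho\,d^{o(1)},\quad
\E R^2\le(n\pi\rho+n^2\pi^2\rho)\,d^{o(1)} .
\]
Hence $\Pb(R>0)\ge(\E R)^2/\E R^2\ge n\pi\rho\,d^{-o(1)}$. These events are
independent across the block, so at least
$nN\pi\rho\,d^{-o(1)}\ge nd^{\delta-o(1)}$ vertices are reached. As
$1/\pi\le N\le d^{2+o(1)}$, we have $n=\lfloor1/\pi\rfloor$ before the last
step, which then reaches $N\rho\,d^{-o(1)}$ vertices. Every component of the
core is therefore at least this large. The core has $N\rho\,d^{o(1)}$ vertices,
which proves the claim.

For the lower bound in (II), take $y=(M+2\epsilon-sz_v)_+$. If $\xi_{vi}\ge y$
and $i$ is not diverted, then $vi$ is the unique heaviest edge at $i$ and lies
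in the LST. When $y<1$, Eqs.~(\ref{eq:c1}) and (\ref{eq:c2}) provide
$d^{1-y^2-o(1)}$ such edges, and otherwise we use $k_v\ge1$. Letting
$\epsilon\to0$ gives $k_v\ge d^{F(z_v)-o(1)}$. If $sz_v\ge M+3\epsilon$, we can
take $y=-\epsilon$ instead. Only $o(d)$ neighbors are diverted or have
$\xi_{vi}<-\epsilon$, so $k_v=[1+o(1)]d$.

For the upper bound, put $w_*=M+s^2/M$ and consider the conditions
\begin{align}
sz_v+\xi_{vi}&\ge(1-2\delta)M,\label{eq:u1}\\
s(z_v+z_i)+\xi_{vi}&\ge(1-2\delta)w_* .\label{eq:u2}
\end{align}
The link of $i$ has $w/L\ge sz_i+(1-\delta)M-o(1)$, and all core edges have
$w/L\ge(1-\delta)w_*-o(1)$. An edge $vi$ that violates both conditions is
strictly lighter than all of these. By (T2), the LST contains at most one such
edge at $v$ for each component of the core, hence $d^{o(1)}$ in all. By
Eq.~(\ref{eq:c1}), at most $d^{F(z_v)+O(\delta)}$ edges at $v$ satisfy
condition~(\ref{eq:u1}). At most $d^{F_*(z_v)+O(\delta)}$ satisfy
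condition~(\ref{eq:u2}), where $F_*(z)=[1-(w_*-sz)_+^2/M^2]_+$. Now $F_*(z)=0$
if $sz\le s^2/M$. Otherwise, since $s^2/M\ge M-1$,
\[
\frac{w_*-sz}{M}=1-\frac{sz-s^2/M}{M}\ge1-sz+\frac{s^2}M\ge M-sz .
\]
Thus $F_*\le F$, and letting $\delta\to0$ completes the proof of (II).

We turn to the nearly complete network of (III). Here $\theta\simeq-p$ and
$pY_{ij}=\tO(1/d)$. Define $y_N$ by $N\bar\Phi(y_N)=1$. By Eq.~(\ref{eq:exp}),
the rescaled weights are $\chi_i+\chi_j+\omega_{ij}+o(1)$, where
\[
\chi_j=L(Z_j-y_N),\qquad \omega_{ij}=-\frac{2L\,\Gamma_{ij}}{p\sqrt{dq}} .
\]
Any fixed number of degrees are independent up to $O(1)$. Cram\'er's
approximation and the method of factorial moments therefore give the classical
convergence~\cite{Bollobas} of the points $\chi_j$ to the Poisson process in
(III). By Eq.~(\ref{eq:count}), the expected number of points above $-x$ is
$O(e^{2x})$, uniformly in $x\ge0$.

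Let $\Lambda<\infty$ and fix a vertex $i$. Deleting $i$ moves the other points
by $o(1)$. Given $G-i$, each $\omega_{ij}$ is a sum of independent centered
terms of size at most $N^{-\alpha/3}$, with variance $[8+o(1)]q\ln N$. So
$\Pb(|\omega_{ij}|>x)\le e^{-8x}$ for all large $x$ and $N$. Consequently, the
probability that some $j$ with $\chi_j<-R$ has $\chi_j+\omega_{ij}>-R/2$ is
$O(e^{-R})+o(1)$. On the other hand, with probability close to $1$ for large
$R$, the vertex $i$ is adjacent to all $j\ne i$ with $\chi_j\ge-R$, and the
highest of them has $\chi_j+\omega_{ij}>1-R/2$. Thus all but an arbitrarily
small fraction of the vertices have their heaviest edge to one of the $K$
highest points, for $K$ large and fixed. By (T1), these edges make up all but
an arbitrarily small fraction of the LST.

If $\Lambda=0$, the $K$ noises vanish in probability. Almost every vertex then
chooses the highest point, and $k_{\max}/N\to1$. If $0<\Lambda\le\infty$,
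statement (IV) applies. Using it block by block, as for Eq.~(\ref{eq:c1}), we
find that the empirical law over $i$ of $(\zeta_{ij_1},\dots,\zeta_{ij_K})$
tends to the standard normal law, uniformly over all distinct
$j_1,\dots,j_K$. For finite $\Lambda$ we have
$\omega_{ij}=[\sqrt{8\Lambda}+o(1)]\zeta_{ij}+o(1)$. Letting $N$ and then $K$
grow, the fraction of vertices that choose the $n$th point converges to the
conditional probability that $n$ maximizes $\chi_n+\omega_n$. This is largest
for $n=1$, which gives Eq.~(\ref{eq:star}).

If $\Lambda=\infty$, then $s/L\to0$, so the $K$ largest values of $sZ_j$ agree
up to $o(1)$. By Eq.~(\ref{eq:w}) and the normal empirical law, no vertex is a
heaviest neighbor of more than $N/K+o(N)$ others. Also $s\to\infty$ and
$\max|\zeta_{ij}|=O(L)$. Hence each of the $N-o(N)$ neighbors of the highest
point has its heaviest edges leading into the set $\{Z_j\ge L/2\}$, which has
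size $o(N)$. By (T1), such edges account for all but $o(N)$ edges of the LST.
So $k_{\max}\le N/K+o(N)$ for every $K$, which completes the proof of (III).

Finally, we relate these results to other trees drawn from random networks. The
law $1/(dk)$ was derived by Toroczkai \textit{et al.}~\cite{Toroczkai} for
gradient networks, in which every vertex points to the best member of its
neighborhood under independent random scores. The count in Eq.~(\ref{eq:J})
follows theirs. What (I) adds is that betweenness supplies such a score, namely
the degree, and that the further edges needed to span the network do not alter
the law. The exponent $1$ also occurs in traceroute trees~\cite{Clauset}. Power
laws have been found for minimum spanning trees after contraction of
percolation clusters~\cite{Kalisky}, and numerically for degree-dependent
weights on scale-free networks~\cite{Macdonald}. A correlation between the
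edge-BC and the product of the end degrees was seen numerically in
Ref.~\cite{Holme}, and the optimization of Gaussian exponents behind
Eq.~(\ref{eq:F}) is familiar from the random energy model~\cite{Derrida}.

In conclusion, the hubs of the LST arise from a competition between the degrees
at the ends of an edge and the short cycles through it. Their ratio $s$
diverges in sparse networks, is of order one at $p\sim N^{-1/2}$, vanishes at
intermediate densities, and is of order one again at fixed $p$. This accounts
for the nonmonotonic $k_{\max}$ observed by Kim and Jeong, and replaces the
proposed scale-free point with the sharp transition of Eq.~(\ref{eq:peak}) and
the spectrum of Eq.~(\ref{eq:gamma}). The results are asymptotic, and
Eq.~(\ref{eq:F}) leaves factors $d^{o(1)}$ undetermined, which may be
substantial at simulated sizes. The case in which $Np(1-p)$ grows more slowly
than every power of $N$, including bounded mean degree, is not covered here.

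\end{document}
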